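\documentclass[twocolumn]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An asymptotically optimal Gaussian state-preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many quantum algorithms begin by loading a Gaussian into the amplitudes of a register. The recent circuit of Kuklinski \textit{et al.} does so with $O(n^2)$ rotations on $n$ qubits, and even methods based on fast arithmetic have a cost superlinear in the number of bits of accuracy. In this paper we prepare an $n$-qubit Gaussian state of any center and width to error $2^{-L}$ using $O(n+L)$ Clifford+T gates, of which only $O(L)$ are T-gates, in T-depth $O(\log L)$ and without measurement. We prove that $\Omega(L)$ T-gates are necessary, even with measurement and feed-forward. The construction extends to correlated Gaussians in fixed dimension. The same method shows that the optimal T-count is $\Theta(L)$ for every nonconstant analytic function of one variable, and $\Theta(L^{(d+1)/2})$ in the worst case for analytic functions of $d$ variables.
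\end{abstract}

\keywords{State preparation, Gaussian distribution, T-count, lower bounds}

\maketitle

\section{Introduction}
\label{sec:intro}

Before a quantum algorithm can process a function, that function must often be written into amplitudes as $\sum_{x=0}^{N-1}f(x)|x\rangle$ with $N=2^n$. On a fault-tolerant machine the price of this step is usually measured in T-gates. For arbitrary amplitudes the price is known: Gosset, Kothari, and Wu \cite{gosset24} showed that error $\epsilon=2^{-L}$ requires $\Theta(\sqrt{NL}+L)$ T-gates in the worst case. At the other extreme, a single qubit can already require $\Omega(L)$ \cite{beverland20}. The functions met in applications should lie much nearer the second extreme, and one would like to know how near.

Several generic methods apply to smooth functions. Grover and Rudolph \cite{grover02} compute rotation angles from integrals of $|f|^2$. Sanders \textit{et al.} \cite{sanders19} compute $f(x)$ into a register and convert it to an amplitude with a comparator. McArdle \textit{et al.} \cite{mcardle22} avoid arithmetic by applying a polynomial through singular value transformation, and piecewise \cite{obrien24}, multivariate \cite{rosenkranz24}, and low-depth \cite{dixit26} constructions have followed. An analytic function generally needs a polynomial of degree $L$, up to logarithmic factors, and each step of a singular value transformation touches the whole register. The cost is then roughly $nL$ gates.

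The Gaussian has a literature of its own, driven by uses such as field theory simulation \cite{bagherimehrab22} and factoring \cite{regev25}. The Kitaev-Webb algorithm \cite{kitaev08} runs in polynomial time but needs heavy arithmetic \cite{bauer21}. Rejection sampling \cite{bagherimehrab22,lemieux24,guan26} reduces the arithmetic to evaluating an exponential. With Brent's algorithm \cite{brent76} that evaluation costs $O(\mathsf{M}(L)\log L)$, where $\mathsf{M}(L)$ is the cost of multiplication. This is the best bound we know how to extract from earlier work. It is $O(L\log^2L)$ with the multiplier of \cite{harvey21}, and it would remain superlinear even if $\mathsf{M}(L)$ were linear. Kuklinski, Rempfer, Obenland, and Elenewski \cite{kuklinski25} instead expand $x^2$ over pairs of bits and use one controlled rotation per pair. Their circuit is very compact at moderate sizes, but for $n=\Theta(L)$ each attempt has T-count $O(L^3)$ and T-depth $O(L^2)$.

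Here we show that a Gaussian state of any size needs, up to a constant factor, no more T-gates than one generic single-qubit rotation of the same accuracy. Our circuit has $O(L)$ T-gates, T-depth $O(\log L)$, and $O(n+L)$ gates in all (Theorem \ref{thm:gauss}), and we prove a matching lower bound on the T-count (Theorem \ref{thm:lower}). The idea is never to compute the amplitude. We build a randomized Boolean circuit whose \emph{average} output is the amplitude, and interference takes the average for us.

The closest earlier work is the $O(L)$-gate preparation of the $L$-qubit phase gradient state by Zhang, Tan, Kothari, Gosset, and Gidney \cite{zhang26}. They expand the exponential of a bounded linear function of the bits into a linear combination of unitaries, in which bit positions carry geometric weights, and they access the chosen bits with the multiselection circuits of Holmgren and Rothblum \cite{holmgren24}. Our Lemmas \ref{lem:power} and \ref{lem:exp} are versions of that mechanism, proved here with logarithmic depth. The mechanism does not directly give a Gaussian. The exponent is quadratic and grows to order $L$ in the tails, so the same expansion has coefficient sum $2^{\Theta(L)}$. We overcome this by splitting the exponent into short integers and one small product of fractions.

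A second new step is to sample a single binary digit of a single Taylor coefficient. This loads any analytic function of $d$ variables with $O(L^{(d+1)/2})$ T-gates (Theorem \ref{thm:analytic}), which is again optimal. All of these results are asymptotic. The constants are large, and we do not claim to improve on the numerical estimates of \cite{kuklinski25} near $n=20$.

Section \ref{sec:def} fixes the model and the target states. Section \ref{sec:circuits} constructs the circuits, Section \ref{sec:opt} reduces them to linear size and logarithmic depth, and Section \ref{sec:resources} totals the costs and proves the lower bounds.

\section{Definitions}
\label{sec:def}

We write the target error as $\epsilon=2^{-L}$ with an integer $L\geq2$. The working precision is $\ell=L+O(1)$, where the additive constant is chosen last so that all errors of size $O(2^{-\ell})$ sum to at most $\epsilon$.

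\subsection{State-Preparation}

Our circuits consist of $H$, $S$, CNOT, and $T$ gates and their inverses, with no connectivity restriction. Toffoli and controlled-$H$ gates have exact circuits of constant size. A circuit $U$ \emph{prepares} $|\psi\rangle$ to error $\epsilon$ if $\lVert U|0\rangle|0\rangle-|0\rangle|\psi\rangle\rVert\leq\epsilon$, where the first register holds the ancilla.

Following \cite{kuklinski25}, an intermediate circuit may use \emph{clean} ancilla, which always return to $|0\rangle$, and \emph{persistent} ancilla, whose all-zero state signals success. We remove the possibility of failure by amplitude amplification \cite{brassard02}.

\begin{lemma}
\label{lem:amp}
Let $V$ act on $q$ qubits besides its clean ancilla, and let $|\phi\rangle$ be the component of $V|0\rangle$ in which the persistent ancilla are zero. Suppose $\lVert|\phi\rangle-\gamma|\psi\rangle\rVert\leq\delta$, where $|\psi\rangle$ is a unit vector and $\gamma=\sin\frac{\pi}{4m+2}$ for an integer $m\geq1$. Then $|\psi\rangle$ can be prepared to error $O(m\delta)$ with $2m+1$ uses of $V^{\pm1}$ and $2m$ reflections, each of $O(q)$ gates and depth $O(\log q)$.
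\end{lemma}

\begin{proof}
We may assume $\delta\leq\gamma/2$. Write $\lVert\phi\rVert=\sin\theta$, so that $|\theta-\frac{\pi}{4m+2}|\leq2\delta$. After $m$ rounds the unit vector $|\phi\rangle/\lVert\phi\rVert$ has amplitude $\sin((2m+1)\theta)$, and this angle is within $O(m\delta)$ of $\pi/2$. That unit vector is within $2\delta/\gamma=O(m\delta)$ of $|\psi\rangle$. Each reflection tests at most $q$ qubits for zero with a tree of Toffoli gates.
\end{proof}

\subsection{T-gate Sources}

We synthesize no rotations. Apart from a few controlled-$H$ gates, every T-gate comes from an AND gate of a classical circuit.

A \emph{coin} is a Boolean circuit of NOT gates and two-input AND and XOR gates. It reads data $x$ and uniformly random bits $r$, and it outputs a value $\omega(x,r)\in\{0,\pm1,\pm i\}$. Its \emph{mean} is $\mathbb{E}_r\,\omega(x,r)$, and its size counts its gates and input bits. Multiplying the outputs of coins with independent random bits multiplies their means, and errors in the means at most add. Coins are circuit versions of Bernoulli factories \cite{keane94,flajolet11}, and the next lemma is a standard linear combination of unitaries \cite{childs12}.

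\begin{lemma}
\label{lem:block}
A coin with mean $F$, size $s$, depth $D$, and $s'\geq1$ AND gates yields an exact block-encoding of $\sum_xF(x)|x\rangle\langle x|$ with $O(s)$ gates and ancilla, depth $O(D)$, and $O(s')$ T-gates. The persistent ancilla are the random bits and one flag.
\end{lemma}

\begin{proof}
By \cite{hoover84}, inserting copy gates reduces every fan-out to two. This multiplies size and depth by constants and adds a depth logarithmic in the number of outputs. Copies and XOR gates become CNOT gates, and AND gates become Toffoli gates.

Apply Hadamard gates to the random bits and evaluate the coin into clean ancilla. Flip the flag if $\omega=0$, and otherwise apply the phase $\omega$ using $Z$ and $S$ gates on the output bits. Uncompute the coin and repeat the Hadamard gates. The amplitude for all ancilla to be zero is $\mathbb{E}_r\,\omega(x,r)$.
\end{proof}

We also use the fact that $b$-bit addition, subtraction, and comparison have size $O(b)$ and depth $O(\log b)$ \cite{ladner80}.

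\subsection{Discrete Gaussian Distribution}
\label{sec:cells}

For $0<\alpha<1$ and real $\mu\in[0,N-1]$, the target is
\begin{equation}
\label{eq:target}
|\psi_{\alpha,\mu}\rangle\propto\sum_{x=0}^{N-1}\alpha^{(x-\mu)^2}|x\rangle .
\end{equation}
The symmetric state of \cite{kuklinski25} has $\mu=(N-1)/2$, and the half-Gaussian has $\mu=0$. Since $\alpha$ may depend on $n$ and $L$, this covers both a truncated infinite Gaussian and a Gaussian sampled on a fixed window.

Put $a=\ln(1/\alpha)$. We cut the integers into \emph{cells} of length $w$ and fix a multiple $g$ of the amplitude, in two cases.
\begin{itemize}
\item \emph{Wide case}, $a\leq2$. Let $w\geq1$ be the power of two with $\lambda=aw^2\in(\frac12,2]$. Let $c=\lfloor\mu/w\rfloor$ and $g(x)=e^{-a(x-\mu)^2}$.
\item \emph{Narrow case}, $a>2$. Let $w=1$, let $c$ be an integer nearest to $\mu$, and let $g(x)=e^{-a(x-\mu)^2+a(c-\mu)^2}$.
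\end{itemize}
The cell index of $x$ is $k=\lfloor x/w\rfloor-c$. Every cell that meets the register contains exactly $w_0=\min(w,N)$ of its points, and cell $0$ is one of them. In both cases
\begin{equation}
\label{eq:gbounds}
\begin{aligned}
e^{-2}\leq g(x)&\leq1 &&(k=0),\\
g(x)&\leq e^{-(|k|-1)^2/2} &&(k\neq0).
\end{aligned}
\end{equation}
In the wide case this follows from $|k|-1<|x-\mu|/w<|k|+1$. In the narrow case it follows from $g=e^{-a(k^2-2k(\mu-c))}$ and $|\mu-c|\leq\frac12$. Summing over cells gives
\begin{equation}
\label{eq:norm}
e^{-4}w_0\leq\lVert g\rVert^2\leq4w_0 .
\end{equation}
The cells with $|k|>K$ contribute at most $4w_0e^{-K^2}$ to $\lVert g\rVert^2$. We take $K=\lceil\sqrt{2\ell}\,\rceil$, so that discarding them changes the state by $O(2^{-\ell})$.

\section{State-preparation Circuits}
\label{sec:circuits}

We build coins for powers, then for exponentials, and then for Gaussians and general analytic functions.

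\subsection{Mathematical Concept}
\label{sec:concept}

Write $p\in[0,1]$ in binary as $p=\sum_{j\geq1}p_j2^{-j}$, with $1=0.111\ldots$. If a position $G$ is drawn with $\Pr[G=j]=2^{-j}$, then the digit $p_G$ equals $1$ with probability $p$. This observation is classical \cite{flajolet11} and has also been used for amplitude loading \cite{bausch22}. With $m$ independent positions,
\begin{equation}
\label{eq:power}
p^m=\mathbb{E}\left[p_{G_1}p_{G_2}\cdots p_{G_m}\right].
\end{equation}
Any one position may be as large as $\ell$ before we can neglect it, but the positions are very unlikely to be large together. We can therefore draw all of them from a single string of $O(\ell)$ random bits.

\begin{lemma}[Power coin]
\label{lem:power}
Fix an integer $C\geq1$. There is a coin of size $O(\ell)$ and depth $O(\log\ell)$ that reads an integer $0\leq m\leq C\ell$ and the first $O(\ell)$ digits of a number $p\in[0,1]$, and whose mean is within $2^{-\ell}$ of $p^m$.
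\end{lemma}

To define the coin, let $W$ be the least power of two above $3(C+1)\ell$. Set $r_0=1$ and draw random bits $r_1,\ldots,r_{W-1}$. Let $0=e_0<e_1<\cdots$ be the positions of the ones, and let $G_i=e_i-e_{i-1}$ be the gaps between them. The coin outputs $p_{G_1}\cdots p_{G_m}$ if $e_m$ exists and $0$ otherwise.

In an infinite random string the gaps are independent with $\Pr[G_i=j]=2^{-j}$. The mean therefore differs from Equation \ref{eq:power} by at most the probability that the number $X$ of ones among $W-1$ random bits is below $m$. That probability is at most
\begin{equation}
2^m\,\mathbb{E}\,2^{-X}=2^m(3/4)^{W-1}\leq2^{-\ell},
\end{equation}
since $(3/4)^3<1/2$. The size and depth are proved in Sections \ref{sec:lookup} and \ref{sec:gaps}.

Note that the cost does not grow with the exponent, and that $p$ may be either data or a hard-wired constant.

\subsection{Exponential Functions}

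The Taylor series of the exponential needs the weights $1/m!$, which are not dyadic. We obtain them exactly, up to a common constant factor.

\begin{lemma}[Exponential coin]
\label{lem:exp}
There are an explicit number $\kappa=\kappa(\ell)\in[\frac14,\frac12]$ and a coin of size $O(\ell)$ and depth $O(\log\ell)$ that reads a sign and the first $O(\ell)$ digits of $u_1,u_2,u_3\in[0,1]$, and whose mean is $\kappa\exp(\pm u_1u_2u_3/2)+O(2^{-\ell})$.
\end{lemma}

\begin{proof}
Let $M$ be the least integer with $(M+1)!\geq2^\ell$. Then $M!<2^\ell$, so $M\leq\ell$ and $M\log M=O(\ell)$. Let $m$ be the number of leading zeros of $M+1$ random bits, and output $0$ if all of them vanish. Each $m\leq M$ occurs with probability $2^{-m-1}$.

For $2\leq j\leq M$, put $b_j=\lceil3\log_2j\rceil$ and $q_j=\lfloor2^{b_j}/j\rfloor$, and draw a random $b_j$-bit integer $s_j$. Output $0$ unless $s_j<q_j$ for all $j\leq m$ and $s_j<jq_j$ for all $j>m$. Given $m$, these tests pass with probability $2\kappa/m!$, where
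\begin{equation}
2\kappa=\prod_{j=2}^M\frac{jq_j}{2^{b_j}}\geq\prod_{j\geq2}\left(1-\frac1{j^2}\right)=\frac12 .
\end{equation}
If they pass, output $(\pm1)^m$ times three power coins for $u_1^m$, $u_2^m$, and $u_3^m$. The mean is
\begin{equation}
\kappa\sum_{m=0}^M\frac{(\pm u_1u_2u_3/2)^m}{m!}+O(2^{-\ell}),
\end{equation}
and the omitted terms total at most $1/(M+1)!$. The tests run in parallel and have size $O(\sum_jb_j)=O(\ell)$. Computing $m$ and the flags $[j\leq m]$ takes size $O(M\log M)$ and depth $O(\log\ell)$.
\end{proof}

\subsection{Gaussian State-Preparation}
\label{sec:gauss}

Applying a Gaussian window to a uniform superposition succeeds with probability tending to zero when the register includes long tails. As in rejection sampling \cite{lemieux24,guan26}, we first prepare an envelope and then correct it.

\emph{The envelope.} For now we represent $x$ by a \emph{label}, consisting of a sign and the magnitude $j=|k|$, together with the \emph{offset} $x\bmod w$ on $\log_2w_0$ qubits. Put $K+1$ auxiliary qubits, numbered from $0$, in $|+\rangle$ and compute their number $j$ of leading zeros. This gives
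\begin{equation}
\sum_{j=0}^K2^{-(j+1)/2}|j\rangle|0^j1\rangle|+\rangle^{\otimes(K-j)}
\end{equation}
plus an overflow term in which $j=K+1$ and the string is zero. Controlled on $j$, apply $X$ to auxiliary qubit $j$ and $H$ to all later ones. This resets the auxiliary qubits exactly, with $O(K\log K)$ gates in depth $O(\log\ell)$. Finally, apply Hadamard gates to the sign and the offset.

Call a label \emph{valid} unless it is the overflow, is $-0$, or names a cell outside the register. Validity is tested by comparing $O(\log\ell)$-bit integers. Each $x$ with $|k|\leq K$ now appears under exactly one valid label, with amplitude
\begin{equation}
\label{eq:envelope}
2^{-1-|k|/2}\,w_0^{-1/2}.
\end{equation}

\emph{The window.} We next divide out the envelope and multiply by the Gaussian.

\begin{lemma}
\label{lem:window}
There are an explicit number $\eta\geq e^{-2}/4$ and a coin of size $O(\ell)$ and depth $O(\log\ell)$ that outputs $0$ on invalid labels and has mean $\eta\,2^{|k|/2}g(x)+O(2^{-\ell})$ on valid ones. It reads only the label and at most $2\ell$ leading bits of the offset.
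\end{lemma}

\begin{proof}
In the wide case,
\begin{equation}
\frac{x-\mu}{w}=k+\frac{x\bmod w}{w}-\frac{\mu\bmod w}{w}.
\end{equation}
Round both fractions down to $2\ell$ digits, and let $y$ be the absolute value of the result. It is computed with $O(1)$ additions and satisfies $|k|-1<y<|k|+1$. The derivative of $e^{-\lambda y^2}$ is at most $2$ in magnitude and $2^{K/2}\leq2^\ell$. Replacing $g(x)$ by $e^{-\lambda y^2}$ therefore changes the desired mean by $O(2^{-\ell})$.

We cannot afford to square $y$, so we square only its leading part. Let $R$ be the least power of two with $R\geq8(K+1)$. Write
\begin{equation}
Ry=J+u,\qquad J^2=AR^2+B,
\end{equation}
with integers $J,A,B\geq0$, where $0\leq u<1$ and $B<R^2$. The integer $J$ has $O(\log\ell)$ bits, so $A$ and $B$ are found in size $O(\log^2\ell)$ and depth $O(\log\ell)$. Both are $O(\ell)$, since $A\leq(K+1)^2$ and $R=O(K)$. The number $v=4(2J+u)/R^2$ lies in $[0,1)$ because $J<R(K+1)$, and its digits are obtained by concatenating those of $J$ and $u$. We have
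\begin{equation}
y^2=A+\frac{B}{R^2}+\frac{uv}{4},
\end{equation}
and hence the exact identity
\begin{multline}
\label{eq:split}
e^{-\lambda}\,2^{|k|/2}e^{-\lambda y^2}
=\big(e^{-\lambda}\big)^{A+1-|k|}\big(\sqrt2\,e^{-\lambda}\big)^{|k|}\\
\times\big(e^{-\lambda/R^2}\big)^{B}\exp\!\Big(-\tfrac12\cdot\tfrac{\lambda}{2}\,uv\Big).
\end{multline}
The three bases are constants in $[0,1]$ because $\lambda>\frac12$. The first exponent is nonnegative. This is clear for $k=0$. Otherwise $J\geq R(|k|-1)$, so $A\geq(|k|-1)^2$ and
\begin{equation}
A+1-|k|\geq(|k|-1)(|k|-2)\geq0 .
\end{equation}
Since also $\lambda/2\leq1$, three power coins and one exponential coin implement Equation \ref{eq:split}, with $\eta=\kappa e^{-\lambda}$.

In the narrow case put $\delta=\mu-c$ and $\eta=2^{-1/2}$. For $k=0$ use a power coin for the constant $\eta$. For $k\neq0$,
\begin{multline}
\eta\,2^{|k|/2}g(x)=\big(e^{-a}\big)^{(|k|-1)^2}\big(\sqrt2\,e^{-a}\big)^{|k|-1}\\
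\times\big(e^{-a(1-2\delta\operatorname{sgn}k)}\big)^{|k|}.
\end{multline}
This is a product of three power coins, where the sign of $k$ selects one of two constants as the last base.
\end{proof}

Apply the block-encoding of this coin to the envelope. The error in the mean is uniform over labels and the envelope is a unit vector. By Equation \ref{eq:envelope}, the successful component is thus within $O(2^{-\ell})$ of
\begin{equation}
\label{eq:success}
\frac{\eta}{2\sqrt{w_0}}\sum_{x:\,|k|\leq K}g(x)|x\rangle .
\end{equation}
By Equation \ref{eq:gbounds}, this vector has norm $\gamma_0\geq e^{-4}/8$, whatever the values of $n$, $\alpha$, and $\mu$.

\subsection{Correlated Gaussians}
\label{sec:correlated}

Fix a dimension $d$ and a constant $\tau>0$. On $d$ registers of $n$ qubits, consider the amplitudes
\begin{equation}
\label{eq:correlated}
g(x)=\exp\!\big(-(x-\mu)^T\Gamma(x-\mu)\big),
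\end{equation}
where $\mu\in[0,N-1]^d$ and $\Gamma$ is real symmetric with $0<\Gamma_{ii}\leq2$ and $\Gamma\succeq\tau\operatorname{diag}(\Gamma)$. The widths along different axes may differ by any amount, but correlations stay bounded away from $\pm1$. Constants in this subsection depend on $d$ and $\tau$.

Choose a cell length $w_i$ for each axis as in the wide case with $a=\Gamma_{ii}$. Put $\Lambda_{ij}=\Gamma_{ij}w_iw_j$ and $y_i=(x_i-\mu_i)/w_i$. Then $g=e^{-y^T\Lambda y}$, with $|\Lambda_{ij}|\leq2$ and $\Lambda\succeq\frac\tau2I$. It follows that $g\geq e^{-2d^2}$ on the central cell and that a cutoff $K=O(\sqrt\ell)$ on each axis suffices. We use a product of $d$ envelopes, so the window must have mean proportional to $2^{|k|_1/2}g$.

Round $y$ to $2\ell$ fractional digits as before, keeping its signs. Write $Ry=J+u$ with $J\in\mathbb{Z}^d$ and $u\in[0,1)^d$, and put $v=J/R^2\in[-1,1]^d$. Also write $\Lambda=\Lambda'+\Delta/R^2$, where the entries of $\Lambda'$ are multiples of $R^{-2}$ and $0\leq\Delta_{ij}<1$. Then
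\begin{multline}
y^T\Lambda y=\frac{J^T\Lambda'J}{R^2}\\
+\sum_{i,j}\Big(\Delta_{ij}v_iv_j+2\Lambda_{ij}v_iu_j+\frac{\Lambda_{ij}}{R^2}u_iu_j\Big).
\end{multline}
The first term is computed exactly with $O(\log\ell)$-bit arithmetic. Let $A=O(\ell)$ be its integer part. Its fractional part and each term of the sum have the form $\pm\theta u'u''$, with a constant $\theta\in[0,4]$ and available numbers $u',u''\in[0,1]$. Eight exponential coins handle each such term.

These terms total $O(1)$, so $A\geq\frac\tau2\lVert y\rVert^2-O(1)\geq|k|_1-C_0$ for an integer constant $C_0$. Two power coins supply the remaining factor,
\begin{equation}
e^{-A-C_0}\,2^{|k|_1/2}=(1/e)^{A+C_0-|k|_1}(\sqrt2/e)^{|k|_1}.
\end{equation}
We obtain a window of size $O(\ell)$ and depth $O(\log\ell)$ whose successful component again has norm $\Omega(1)$.

\subsection{Analytic Function State-Preparation}
\label{sec:analytic}

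Fix $d\geq1$ and $\rho>0$. Let $\mathcal{A}_d(\rho)$ be the class of functions that are holomorphic and satisfy $|f|\leq1$ on the set of $z\in\mathbb{C}^d$ whose coordinates all lie within distance $\rho$ of $[0,1]$. The associated state on $d$ registers of $n$ qubits is $|\psi_f\rangle\propto\sum_xf(x/N)|x\rangle$. A function in this class is described by about $\ell^d$ coefficients of $\ell$ digits each, but a coin needs to look at only one of those digits.

\begin{lemma}
\label{lem:analytic}
Every $f\in\mathcal{A}_d(\rho)$ has a coin with mean $2^{-d-1}f(x/N)+O(2^{-\ell})$. The coin has size $O(\ell^{d+1})$, depth $O(\log\ell)$, and $O(\ell^{(d+1)/2})$ AND gates, and it reads $O(\ell)$ data bits and random bits.
\end{lemma}

\begin{proof}
Choose a constant integer $b\geq0$ with $2^{-b}\leq\rho/2$. Write $x/N=z_0+2^{-b}u$, where $z_0$ consists of the first $b$ digits of each coordinate and $u\in[0,1)^d$. By Cauchy's estimate,
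\begin{equation}
f(x/N)=\sum_{m\in\mathbb{Z}_{\geq0}^d}2^{-|m|_1}\beta_{z_0,m}\,u^m,\qquad|\beta_{z_0,m}|\leq1 .
\end{equation}
Draw each $m_i\geq0$ with probability $2^{-m_i-1}$, a position $j\geq1$ with probability $2^{-j}$, and a fair bit $\sigma$. Output $0$ if $j$ or some $m_i$ exceeds $\ell$, which has probability $O(2^{-\ell})$. Each draw locates the first one in $O(\ell)$ random bits, using the upward pass of Section \ref{sec:gaps}.

Define a fixed table with address $(z_0,m,j,\sigma)$. For $\sigma=0$ the entry is the $j$th digit of $|\operatorname{Re}\beta_{z_0,m}|$ times the sign of the real part. For $\sigma=1$ it is $i$ times the corresponding quantity for the imaginary part. Averaging the entry over $j$ and $\sigma$ gives $\beta_{z_0,m}/2+O(2^{-\ell})$. The coin outputs the entry times $d$ power coins for $u_1^{m_1},\ldots,u_d^{m_d}$. Since $m$ has probability $2^{-|m|_1-d}$, the mean is as claimed.

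The table has $P=O(\ell^{d+1})$ entries, and we read it with the usual square-root method \cite{low24}. Decode the two halves of the address into one-hot vectors $E_1$ and $E_2$, using $O(\sqrt P)$ AND gates. Each bit of the entry equals $E_1^TYE_2$ over $\mathbb{F}_2$ for a fixed matrix $Y$. The product $YE_2$ needs only $O(P)$ XOR gates, and the final inner product needs $O(\sqrt P)$ AND gates. The depth is $O(\log P)$.
\end{proof}

\section{Circuit Optimizations}
\label{sec:opt}

A direct implementation of the power coin uses one multiplexer of size $\ell$ for each of $O(\ell)$ gaps. We now reduce this to linear size, and then remove the dependence of the T-count on $n$.

\subsection{Sharing Digit Look-ups}
\label{sec:lookup}

Reading $Q$ entries of a $P$-bit table with separate multiplexers costs $O(PQ)$. Multiselection \cite{holmgren24} does far better, but we need only a small polynomial saving, and this has a short proof. Unlike the table in Lemma \ref{lem:analytic}, the table here is an input.

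\begin{lemma}
\label{lem:lookup}
Let $P\geq2$ and $Q$ be powers of two. Given a $P$-bit table and $Q$ addresses, the addressed bits can be computed in size $O\big(PQ/\min(Q,\sqrt P)^{1/6}\big)$ and depth $O(\log(PQ))$.
\end{lemma}

\begin{proof}
Arrange the table as a $P_1\times P_2$ matrix $Y$, where $P_1$ and $P_2$ are powers of two with $P_1\leq P_2\leq2P_1$. Decode the row part of each address into a one-hot row of a $Q\times P_1$ matrix $E$. The rows of $EY$ over $\mathbb{F}_2$ are then the requested rows of $Y$.

Cut the matrices into blocks of side $D=\min(Q,P_1)$, so that $EY$ requires $PQ/D^3$ block products. Strassen's algorithm \cite{strassen69} computes each in size $O(D^{\log_27})$ and depth $O(1+\log D)$. The total size, including the sums of blocks, is $O(PQD^{-1/6})$ because $3-\log_27>1/6$. Decoding the rows and selecting one column from each resulting row add $O(Q\sqrt P)$ gates, which is within the bound.
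\end{proof}

\subsection{Grouping Gaps by Scale}
\label{sec:gaps}

We complete the proof of Lemma \ref{lem:power}. Place a complete binary tree over the positions $0,\ldots,W-1$. There are $W/2^h$ nodes of height $h$, so we may spend $O(h)$ gates on each such node and still have size $O(W)$.

\emph{Upward pass.} Each node computes whether its interval contains a one, how many ones it contains, and the offsets of its first and last ones. The offsets need one layer of multiplexers per level. The counts use ripple-carry adders, so that bit $i$ of a count at height $h$ is ready at depth $O(h+i)$. The pass has depth $O(\log W)$. If the root contains at most $m$ ones, then $e_m$ does not exist and the coin outputs $0$.

\emph{Downward pass.} Give the root the number $m$. A node of height $h$ holding a number $m'$, whose left child contains $n'$ ones, passes $m'$ to its left child and $m'-n'$ to its right child, both modulo $2^{h-1}$. With ripple-borrow subtraction this pass also has depth $O(\log W)$.

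By induction, at every node containing position $e_m$, the number $m'$ counts the ones of that node which precede $e_m$. At such a node, $e_m$ lies in the left child exactly when $m'<n'$. All nodes make this comparison in parallel. A further downward pass, with $O(1)$ gates per node, then marks every node as lying before $e_m$, containing it, or lying after it.

\emph{Look-ups.} Call a node \emph{active} if both of its children contain a one and its right child does not lie after $e_m$. The active nodes are precisely the lowest common ancestors of the pairs $(e_{i-1},e_i)$ for $1\leq i\leq m$, one node for each pair. An active node obtains its gap from the last one of its left child and the first one of its right child. At height $h$ this gap is less than $2^h$.

The nodes of height $h$ therefore make $Q=W/2^h$ queries to a table of $P=2^h$ bits holding the leading digits of $p$. We apply Lemma \ref{lem:lookup} to all heights in parallel. The total size is at most a constant times
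\begin{equation}
W\sum_{h=1}^{\log_2W}\Big(2^{-h/12}+(2^h/W)^{1/6}\Big)=O(W).
\end{equation}
The output is the AND of the digits read by active nodes. Since $W=O(\ell)$, Lemma \ref{lem:power} follows. \hfill$\square$

Using plain multiplexers in place of Lemma \ref{lem:lookup} gives a simpler coin of size $O(\ell\log\ell)$.

\subsection{Removing the Dependence on Register Size}
\label{sec:register}

The window reads at most $2\ell$ offset qubits. The others remain in $|+\rangle$, unentangled, so we leave them out of the amplitude amplification and prepare them with Hadamard gates at the end. This does not change the output state.

It remains to replace a valid label by the cell number $c+k$, which may have as many as $n$ bits. Choose $b=O(\log\ell)$ with $2^b>2K+1$, and compute $z=(c+k)\bmod2^b$ into a fresh register. The value $z$ determines the label, so we can recompute the label from $z$ and erase it. These steps use $O(\log\ell)$-bit additions and comparisons. Any digits of $z$ that lie beyond the data register are zero for valid labels.

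The upper part $\lfloor(c+k)/2^b\rfloor$ takes at most two values, and comparing $z$ with a constant tells us which. Compute this comparison into one ancilla. Copy it by a CNOT tree to the positions where the two values differ, apply $X$ gates to write the first value, and uncompute the ancilla. The part of this circuit that depends on $n$ is Clifford, with $O(n)$ gates and depth $O(1+\log n)$.

\section{Resource Estimation}
\label{sec:resources}

\subsection{Upper Bounds}

\begin{theorem}
\label{thm:gauss}
For all $n\geq1$, $0<\alpha<1$, and $\mu\in[0,N-1]$, the state $|\psi_{\alpha,\mu}\rangle$ can be prepared to error $2^{-L}$ by a unitary Clifford+T circuit with
\begin{itemize}
\item $O(L)$ T-gates and T-depth $O(\log L)$,
\item $O(n+L)$ gates and depth $O(\log(n+L))$,
\item $O(L)$ ancilla.
\end{itemize}
The implied constants are absolute. The same bounds hold for the states of Equation \ref{eq:correlated}, with constants depending on $d$ and $\tau$.
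\end{theorem}

\begin{proof}
By Lemmas \ref{lem:block} and \ref{lem:window}, the envelope and window have $O(\ell)$ gates and depth $O(\log\ell)$, apart from the unread offset qubits. They produce the vector in Equation \ref{eq:success}, of norm $\gamma_0=\Omega(1)$. Let $m=O(1)$ be the least positive integer with $\gamma=\sin\frac{\pi}{4m+2}\leq\gamma_0$, and multiply the window by a power coin for the constant $\gamma/\gamma_0$. Lemma \ref{lem:amp} now prepares the normalized vector to error $O(2^{-\ell})$. Section \ref{sec:register} converts it to the standard representation, and the discarded tails add $O(2^{-\ell})$ to the error. For correlated Gaussians we use the window of Section \ref{sec:correlated} and convert each axis separately.
\end{proof}

The circuit can be written down in classical time polynomial in $n$ and $L$, given the parameters to sufficient precision. The only constant that involves a long sum is $\gamma_0$. To find it, replace $g^2$ on each cell by its Taylor polynomial of degree $O(\ell)$ and sum the monomials with Faulhaber's formula.

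\begin{theorem}
\label{thm:analytic}
Fix $d$, $\rho$, and $\nu>0$. For every $n$, each of the following can be done to error $2^{-L}$ by a unitary Clifford+T circuit with $O(L^{(d+1)/2})$ T-gates, $O(n+L^{d+1})$ gates, $O(L^{d+1})$ ancilla, and depth $O(\log L)$:
\begin{enumerate}
\item[(a)] block-encoding $2^{-d-1}\sum_xf(x/N)|x\rangle\langle x|$, for any $f\in\mathcal{A}_d(\rho)$;
\item[(b)] preparing $|\psi_f\rangle$, for any $f\in\mathcal{A}_d(\rho)$ whose root mean square on the grid is at least $\nu$;
\item[(c)] applying $\sum_xe^{i\vartheta(x/N)}|x\rangle\langle x|$, for any real phase $\vartheta$ with $\nu e^{i\vartheta}\in\mathcal{A}_d(\rho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) combines Lemmas \ref{lem:block} and \ref{lem:analytic}. For (b), apply the block-encoding to the uniform superposition. The successful component has norm at least $2^{-d-1}\nu-O(2^{-\ell})$, so we rescale and amplify as in Theorem \ref{thm:gauss}, leaving out the unread data qubits.

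For (c), take $f=\nu e^{i\vartheta}$. The success amplitude has the same modulus for every $x$, up to $O(2^{-\ell})$. Rescale and amplify with reflections on the persistent ancilla only, as in \cite{berry14}. The circuit is block diagonal in $x$, so Lemma \ref{lem:amp} applies to each $x$ separately and bounds the error in operator norm.
\end{proof}

\subsection{Lower Bounds}

For lower bounds we allow a stronger model. An \emph{adaptive} circuit may use any number of Clifford gates and $|0\rangle$ ancilla, together with computational-basis measurements, classical randomness, and feed-forward. Its output must be within trace distance $2^{-L}$ of the target, and its cost $\bar t$ is the expected number of T-gates. This includes repeat-until-success schemes such as that of \cite{kuklinski25}.

The next lemma adapts the number-theoretic argument of \cite{beverland20} and the counting argument of \cite{gosset24}. Put $\langle\chi|=(\langle0|+e^{i\pi/4}\langle1|)/\sqrt2$.

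\begin{lemma}
\label{lem:branch}
Suppose an adaptive circuit prepares $|\psi\rangle$ at cost $\bar t$. Then, for some $t\leq2\bar t$ and some stabilizer state $|S\rangle$ with $t$ additional qubits, the unit vector
\begin{equation}
\label{eq:normal}
|\phi\rangle\propto\big(I\otimes\langle\chi|^{\otimes t}\big)|S\rangle
\end{equation}
is within $\sqrt8\cdot2^{-L/2}$ of $|\psi\rangle$ up to phase. Moreover, if any set of qubits of $|\phi\rangle$ is measured in the $Z$ or $X$ basis, the ratio of any two nonzero outcome probabilities is at least $2^{-4t}$.
\end{lemma}

\begin{proof}
Measure all ancilla at the end. Each \emph{branch}, meaning a choice of all random bits and outcomes, then has a pure output. The average infidelity is at most $2^{-L}$. By Markov's inequality, some branch of positive probability has infidelity at most $4\cdot2^{-L}$ and uses $t\leq2\bar t$ T-gates. Its output $|\phi\rangle$ satisfies the distance bound.

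Up to a scalar, a T-gate equals a CNOT onto a fresh qubit followed by $\langle\chi|$ on that qubit. Postpone these $t$ projections to the end. What remains is a stabilizer circuit with postselected measurements, and this gives Equation \ref{eq:normal}.

Now perform the stated measurement on $|S\rangle$. Its possible outcomes $o$ are equally likely, and each leaves a stabilizer state $|S_o\rangle$. The probability of $o$ in $|\phi\rangle$ is thus proportional to
\begin{equation}
q_o=\langle S_o|\,I\otimes\Big[\tfrac12\Big(I+\tfrac{X-Y}{\sqrt2}\Big)\Big]^{\otimes t}|S_o\rangle\in[0,1].
\end{equation}
Pauli expectations in a stabilizer state are $0$ or $\pm1$, so $2^{2t}q_o\in\mathbb{Z}[\sqrt2]$. Replacing $\sqrt2$ by $-\sqrt2$ turns the bracket into another projector, so the conjugate $q_o'$ also lies in $[0,1]$. If $q_o\neq0$, then $2^{4t}q_oq_o'$ is a nonzero integer, and hence $q_o\geq2^{-4t}$.
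\end{proof}

\begin{theorem}
\label{thm:lower}
For all sufficiently large $L$, adaptive circuits obey the following bounds.
\begin{enumerate}
\item[(a)] If $a=\ln(1/\alpha)$ satisfies $L/N^2\leq a\leq2$, then $|\psi_{\alpha,\mu}\rangle$ requires $\bar t=\Omega(L)$, for every $\mu$.
\item[(b)] For every fixed nonconstant $f\in\mathcal{A}_1(\rho)$ and every $n\geq L$, the state $|\psi_f\rangle$ requires $\bar t=\Omega(L)$.
\item[(c)] For fixed $d\geq2$ and $\rho$, and for $\log_2L\leq n\leq L$, some $f\in\mathcal{A}_d(\rho)$ with root mean square at least $\frac12$ requires $\bar t=\Omega(L^{(d+1)/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|\phi\rangle$ and $t$ be as in Lemma \ref{lem:branch}. The \emph{amplitude} of a measurement outcome will mean the square root of its probability. Amplitudes in $|\phi\rangle$ and in the target differ by $O(2^{-L/2})$.

(a) The register contains $N/w=N\sqrt{a/\lambda}\geq\sqrt{L/2}$ cells, so one of them has $|k|=\lfloor\sqrt L/4\rfloor$. Measure the qubits that specify the cell. By Equations \ref{eq:gbounds} and \ref{eq:norm} and the bound $g\geq e^{-2(|k|+1)^2}$, the amplitude of that cell in the target lies between
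\begin{equation}
\tfrac12e^{-2(|k|+1)^2}\quad\text{and}\quad e^2e^{-(|k|-1)^2/2}.
\end{equation}
For large $L$ this range is contained in $[2^{-L/4},2^{-L/30}]$. Cell $0$ has amplitude at least $e^{-2}/2$. In $|\phi\rangle$ both cells therefore have nonzero probability, with ratio $O(2^{-L/15})$. Lemma \ref{lem:branch} gives $4t\geq L/15-O(1)$.

(b) Let $h=2^{-\lfloor L/4\rfloor}$, and measure in the $X$ basis the qubit that carries weight $h$ in $x/N$. In the target, the outcome $-1$ has probability
\begin{equation}
\frac{\sum_x'|f(x/N+h)-f(x/N)|^2}{2\sum_x|f(x/N)|^2},
\end{equation}
where the primed sum runs over those $x$ in which that bit is $0$. By Taylor's theorem and Riemann summation, this equals
\begin{equation}
\frac{h^2}{4}\left(\frac{\int_0^1|f'|^2}{\int_0^1|f|^2}+O(h)\right)=\Theta(2^{-L/2}).
\end{equation}
The amplitude $\Theta(2^{-L/4})$ dominates the error, so the probability in $|\phi\rangle$ is also $\Theta(2^{-L/2})$. Hence $4t\geq L/2-O(1)$.

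(c) Let $M=\lfloor c_1L\rfloor$, where the constant $0<c_1<1$ is small enough that $M^de^{2\pi\rho dM}\leq2^{L/4}$ for large $L$. Consider the functions
\begin{equation}
\label{eq:family}
f(z)=\frac12\Big(1+2^{-L/4}\!\!\sum_{m\in\{1,\ldots,M\}^d}\!\!\xi_m\,e^{2\pi i\,m\cdot z}\Big),
\end{equation}
where each $\xi_m\in[0,1)$ is a multiple of $2^{-\lfloor L/8\rfloor}$. All of them lie in $\mathcal{A}_d(\rho)$. Since $M<N$, the modes are orthonormal on the grid and orthogonal to the constant, so the root mean square lies in $[\frac12,1]$.

In $|\psi_f\rangle$ the constant mode has amplitude at least $\frac12$, and the ratio of mode $m$ to the constant mode is $2^{-L/4}\xi_m$. Different values of this ratio are at least $2^{-3L/8}$ apart. A state within $O(2^{-L/2})$ of $|\psi_f\rangle$, up to phase, therefore determines every $\xi_m$. So the $2^{\Omega(L^{d+1})}$ functions need distinct states $|\phi\rangle$.

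There are $2^{O(q^2)}$ stabilizer states on at most $q$ qubits \cite{aaronson04}. By Equation \ref{eq:normal}, some function must have $(dn+t)^2=\Omega(L^{d+1})$. Since $n\leq L$ and $d\geq2$, this gives $t=\Omega(L^{(d+1)/2})$.
\end{proof}

These bounds cover both regimes studied in \cite{kuklinski25}. For the symmetric state with $a\leq2$, part (a) applies as soon as the amplitude has fallen by a factor $\sqrt\epsilon$ at the ends of the register. The fixed-window state has amplitudes $\beta^{(x/(N-1)-1/2)^2}$ for a constant $\beta<1$. It is within $O(1/N)$ of $|\psi_f\rangle$ for $f(z)\propto\beta^{(z-1/2)^2}$, so part (b) applies when $n\geq L$. Some restriction of this kind is needed, since the symmetric state for $n=1$ is just $|+\rangle$.

Every qubit of the symmetric state equals $1$ with probability $\frac12$, so every data qubit must be acted on. In both regimes the total gate count $O(n+L)$ of Theorem \ref{thm:gauss} is therefore optimal as well.

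That linear total does not hold for general analytic functions. For $d=1$ and $\log_2L\leq n\leq L$, Equation \ref{eq:family} gives $2^{\Omega(L^2)}$ functions needing distinct circuits. There are only $2^{O(s\log(s+n))}$ unitary circuits with $s$ gates, up to renaming ancilla. Some of these functions thus need $\Omega(L^2/\log L)$ gates in all, although $O(L)$ T-gates suffice for each.

\section{Conclusion}

We have determined the cost of Gaussian state-preparation up to constant factors in the two standard regimes. It is $\Theta(L)$ T-gates and $\Theta(n+L)$ gates in total, and both are attained by one unitary circuit of logarithmic depth. The linear T-count extends to all analytic functions of one variable. The special structure of the Gaussian is what keeps the Clifford count linear too, and what keeps the T-count linear in higher dimensions, where general analytic functions require $\Theta(L^{(d+1)/2})$.

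We have not optimized constants or made numerical estimates. Our bound on $\gamma_0$ allows several hundred rounds of amplification, and Lemma \ref{lem:lookup} helps only at very high precision. A tighter envelope and plain multiplexers would be the natural starting point for a comparison with \cite{kuklinski25} at practical sizes. It also remains open whether the linear cost survives for arbitrarily strong correlations, and how it must grow with the dimension.

\end{document}
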